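\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vC}{\check{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
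\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cHom}{\underline{\mathcal{H}om}}

\title{Smooth Hom-stacks of Fr\'echet differentiable stacks\\ and gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf R\'esum\'e.} Pour un champ diff\'erentiable $\cY$, nous montrons que $\cHom(\cY,-)$ pr\'eserve les champs diff\'erentiables de Fr\'echet si et seulement si $\cY$ est une vari\'et\'e compacte. Nous d\'emontrons une conjecture de Roberts et Vozzo sur les champs de lacets et les gerbes de dimension infinie.

{\bf Abstract.} Let $M$ be a compact manifold and let $\cX$ be the stack of an arbitrary Fr\'echet--Lie groupoid. We show that the Hom-stack $\cHom(M,\cX)$ is again presented by a Fr\'echet--Lie groupoid, and that the loop groupoid of a Fr\'echet gerbe is a gerbe exactly when the stabilisers are connected. This proves a conjecture of Roberts and Vozzo, without the local additions that it assumes. Conversely, compact manifolds are the only differentiable stacks $\cY$ for which $\cHom(\cY,-)$ preserves Fr\'echet differentiable stacks.
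\end{quote}

\section{Introduction}

Mapping spaces lead out of finite-dimensional geometry, and a natural test of any larger setting is whether mapping spaces can be formed again inside it. In higher geometry the question is pressing, since basic objects are infinite-dimensional from the start. The strict model \cite{BCSS} of the String 2-group, for instance, is a groupoid in Fr\'echet manifolds, and one would like to take loops in it.

For topological stacks, mapping stacks were constructed by Noohi \cite{Noohi}. In the smooth setting, Roberts and Vozzo \cite{RV} showed that the loop stack $\cHom(S^1,\cX)$ of a finite-dimensional Lie groupoid $X$ is weakly presented by a Fr\'echet--Lie groupoid $\Map(S^1,X)$, and that this construction takes bundle gerbes to bundle gerbes. In \cite{RV2} they announced the extension from $S^1$ to compact manifolds, for which Roberts and Schmeding \cite{RS} supplied an extension theorem. Some sources with stabilisers have been treated as well: see Chen \cite{Chen} and Sugimoto \cite{Sugimoto} for maps between orbifolds, and Parasporo \cite{Parasporo} for homotopy fixed loci of compact groups. In all these smooth results the target is finite-dimensional.

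Roberts and Vozzo conjectured \cite[Remark~7.7]{RV} that their theorems hold for the String 2-group of \cite{BCSS}, and more generally for Fr\'echet--Lie groupoids with adapted local additions and, possibly, smoothly locally regular source and target maps. Hypotheses of this kind enter through the Stacey--Roberts lemma \cite{Stacey}, which says that a submersion induces a submersion of mapping spaces. That lemma also underlies the groupoids of maps in \cite{AGS} and the section spaces in \cite{Steffens}. Kristel and Schmeding \cite{KS} have extended it to smoothly paracompact Banach manifolds, using flows and the inverse function theorem. Neither tool is available for general Fr\'echet manifolds.

We prove the conjecture with no hypothesis on the groupoid, and we determine all the finite-dimensional sources for which such a theorem can hold:
\begin{quote}\em
For a differentiable stack $\cY$, the Hom-stack $\cHom(\cY,\cX)$ is Fr\'echet differentiable for every Fr\'echet differentiable stack $\cX$ if and only if $\cY$ is a compact manifold.
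\end{quote}
In particular the loop stack construction can be iterated. For gerbes we also remove the local triviality assumptions of \cite{RV}, which is an improvement already in finite dimensions.

The positive half is proved one map $f\colon M\to\cX$ at a time. We construct a chart around the graph of $f$ by patching, and all the cut-off functions live on $M$. For the converse we construct three targets, which detect in turn the failure of properness, nontrivial stabilisers, and non-compactness.

The sections are arranged as follows.
\begin{itemize}
\item Section 2---Fixes conventions on Fr\'echet manifolds, groupoids and stacks.
\item Section 3---Constructs tubular neighbourhoods and manifolds of sections for arbitrary submersions.
\item Section 4---Presents $\cHom(M,\cX)$ by a Fr\'echet--Lie groupoid, our first main result (Theorem~\ref{thm:main}), and shows that for $M=S^1$ one may take $\Map(S^1,X)$.
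\item Section 5---Treats loops in gerbes, completing the proof of the conjecture.
\item Section 6---Proves the converse, our second main result (Theorem~\ref{thm:converse}).
\end{itemize}

\section{Background and preliminaries}

\subsection{Fr\'echet manifolds}

A \emph{manifold} is finite-dimensional, Hausdorff, second countable and without boundary. Manifolds with open covers form a site $\cM$. A \emph{Fr\'echet manifold} \cite{Hamilton} is Hausdorff unless we say otherwise, but need not be second countable or paracompact, and its model space may vary. An \emph{open embedding} is a diffeomorphism onto an open subset.

A smooth map $p\colon E\to B$ is a \emph{submersion} if each point of $E$ has an open neighbourhood $O$ with an open embedding $(p,\psi)\colon O\to B\times F$, for some Fr\'echet space $F$. Submersions are stable under composition, finite products and pullback, and have a local section through every point of their domain. \emph{Vector bundles} have Fr\'echet fibres and are locally trivial, with jointly smooth transition maps. We write $\underline F$ for the trivial bundle with fibre $F$.

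A subset of a Fr\'echet manifold is open precisely when its preimages under smooth curves are open, and a map of Fr\'echet manifolds is smooth precisely when it preserves smooth curves \cite[3.18, 4.11]{KM}. We may therefore regard Fr\'echet manifolds as diffeological spaces, hence as sheaves on $\cM$. A Hausdorff diffeological space that is locally isomorphic to open subsets of Fr\'echet spaces is a Fr\'echet manifold, and the natural maps between the mapping spaces below are automatically smooth.

\subsection{Groupoids and stacks}

A \emph{Fr\'echet--Lie groupoid} $X$ is a groupoid $X_1\rightrightarrows X_0$ in Fr\'echet manifolds whose source and target maps $s,t$ are submersions. It is a \emph{Lie groupoid} if $X_0$ and $X_1$ are manifolds. The product $gh$ is defined when $s(g)=t(h)$. We write $\cX$ for the associated stack on $\cM$, and call stacks equivalent to such an $\cX$ \emph{Fr\'echet differentiable}, or \emph{differentiable} when $X$ is a Lie groupoid.

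Fibre products of stacks are comma objects. The map $X_0\to\cX$ is an epimorphism with $X_0\times_\cX X_0=X_1$, and these two properties characterise $\cX$; in \cite{RV} such a map is called a \emph{weak presentation}. Maps from a possibly non-Hausdorff Fr\'echet manifold to a stack can be glued along open covers, as one sees by pulling the cover back to test manifolds. The \emph{Hom-stack} $\cHom(\cY,\cX)$ assigns to a manifold $N$ the groupoid of maps $N\times\cY\to\cX$.

\begin{definition}
A map $T\to\cX$ from a Fr\'echet manifold is \emph{liftable} if it lifts to $X_0$, up to isomorphism, over the members of an open cover of $T$. It is \emph{submersive} if these lifts can be chosen to be submersions.
\end{definition}

Every map from a manifold is liftable.

\begin{lemma}\label{lem:fibre}
If $T\to\cX$ is liftable and $U\to\cX$ is submersive, then $T\times_\cX U$ is a Fr\'echet manifold and its projection to $T$ is a submersion.
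\end{lemma}

\begin{proof}
Let $T'\subset T$ and $U'\subset U$ be open sets carrying lifts as in the definition. The part of $T\times_\cX U$ over $T'\times U'$ is $T'\times_{X_0}X_1\times_{X_0}U'$. This is the pullback to $T'$ of the composite of submersions $X_1\times_{X_0}U'\to X_1\to X_0$. These pieces are Hausdorff, and they are the preimages of an open cover of the Hausdorff space $T\times U$. So their union is Hausdorff.
\end{proof}

In particular a weak presentation $X_0\to\cX$ is always a surjective submersion representable by Fr\'echet manifolds, and we can drop the word `weak'. It also follows that a curve $c\colon\RR\to\cX$ lifts near $0$ through any point of $X_0$ over $c(0)$.

\section{Construction of manifolds of sections}

The next lemma replaces local additions. It uses the rescaling isotopy familiar from the uniqueness of tubular neighbourhoods. Each stage of that isotopy comes with an explicit inverse, so no inverse function theorem is needed.

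\begin{lemma}\label{lem:tube}
Let $W\to M$ be a vector bundle on a manifold, $p\colon E\to W$ a submersion from a possibly non-Hausdorff Fr\'echet manifold, and $\sigma\colon M\to E$ a smooth lift of the zero section. Every compact subset of $M$ has an open neighbourhood $A$ for which there are a vector bundle $V\to A$, an open neighbourhood $O\subset E|_A$ of $\sigma(A)$, and an open embedding
\[
\phi\colon O\to W|_A\oplus V\qquad\text{with}\qquad \pr_W\circ\,\phi=p,\quad \phi\circ\sigma=0 .
\]
\end{lemma}

\begin{proof}
Call $(V,O,\phi)$ a \emph{tube} over $A$. Given $m_0\in M$, take an open embedding $(p,\psi)\colon O'\to W\times F$ near $\sigma(m_0)$ and put $A=\sigma^{-1}(O')$. Then $e\mapsto(p(e),\psi(e)-\psi(\sigma(m)))$, for $e\in O'$ over $m\in A$, is a tube. By compactness it is enough to combine tubes $(V_i,O_i,\phi_i)$ over $A_i$, $i=1,2$, into a tube over $A_1\cup A_2$.

Put $A_{12}=A_1\cap A_2$ and $\Omega_i=\phi_i(O_1\cap O_2)$. The transition map $g=\phi_2\phi_1^{-1}\colon\Omega_1\to\Omega_2$ is a diffeomorphism over $W$ which preserves the zero section over $A_{12}$. Let $g_0$ be its fibre derivative along the zero section. This is an isomorphism of vector bundles, whose inverse is the fibre derivative of $g^{-1}$. Both commute with $\pr_W$, so
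\[
g_0(w,v)=(w,Lw+Dv)
\]
where $D\colon V_1\to V_2$ is an isomorphism over $A_{12}$. Glue $V_1$ and $V_2$ along $D$ to a vector bundle $V$ on $A_1\cup A_2$. Then $g_0=S_1$, where $S_c(w,v)=(w,v+cLw)$.

For $t\neq0$ put $g_t(u)=t^{-1}g(tu)$. The map $(t,u)\mapsto g_t(u)$ is smooth on the open set $\{(t,u)\mid tu\in\Omega_1\}$, including at $t=0$, because near such points
\[
g_t(u)=\int_0^1 dg(\theta tu)\,u\;d\theta ,
\]
with $d$ the fibre derivative. The same construction for $g^{-1}$ gives a smooth inverse to $(t,u)\mapsto(t,g_t(u))$, defined on $\{(t,u)\mid tu\in\Omega_2\}$.

Choose a smooth $\rho\colon A_1\cup A_2\to[0,1]$ which is $0$ on an open neighbourhood $Z_1$ of $A_1\setminus A_2$ and $1$ on an open neighbourhood $Z_2$ of $A_2\setminus A_1$. Note that $Z_i\subset A_i$. For $u$ over $m\in A_{12}$ with $\rho(m)u\in\Omega_1$ set
\[
G(u)=S_{\rho(m)-1}\bigl(g_{\rho(m)}(u)\bigr).
\]
This is an open embedding over $W$ preserving the zero section. It is the identity where $\rho=0$, and it is $g$ where $\rho=1$. Hence the maps $\phi_1$ on $O_1|_{Z_1}$, $\phi_2$ on $O_2|_{Z_2}$, and $G\phi_1$ on its domain agree on overlaps. Together they give a local diffeomorphism $\phi$ on a neighbourhood of $\sigma(A_1\cup A_2)$. Over each point of $A_1\cup A_2$ it coincides with one of these three injective maps, so it is an open embedding.
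\end{proof}

For the rest of this section, $K$ is either a compact manifold $M$ or a compact interval in $M=S^1$. For a submersion $E\to M$ from a Fr\'echet manifold, let $\Gamma(K,E)$ be the diffeological space of sections over $K$: its plots $N\to\Gamma(K,E)$ are the smooth maps $N\times K\to E$ over $M$. We write $T^K=\Gamma(K,T\times M)$. For a vector bundle $V$, the exponential law identifies $\Gamma(K,V)$ with the usual Fr\'echet space of sections.

On an interval, smooth means smooth up to the boundary, which agrees with the diffeological notion \cite[24.5]{KM}. Seeley's formula \cite{Seeley} extends such maps across an endpoint by a continuous linear operator, and it applies unchanged to functions with values in a Fr\'echet space.

\begin{proposition}\label{prop:sections}
Let $E\to M$ be a submersion from a Fr\'echet manifold.
\begin{enumerate}
\item $\Gamma(K,E)$ is a Fr\'echet manifold.
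\item A submersion $p\colon E'\to E$ induces a submersion $\Gamma(K,E')\to\Gamma(K,E)$.
\item If $J_1,\dots,J_r$ are disjoint compact subintervals of an interval $K$, then the restriction map $\Gamma(K,E)\to\prod_k\Gamma(J_k,E)$ is a submersion.
\end{enumerate}
\end{proposition}

\begin{proof}
A section over $K$ extends to a neighbourhood of $K$. Lemma~\ref{lem:tube} with $W=0$ identifies a neighbourhood $O$ of its image with an open subset of a vector bundle $V$. Since $K$ is compact, $\Gamma(K,O)$ is open both in $\Gamma(K,E)$ and in $\Gamma(K,V)$, so it is a chart. Evaluation maps are continuous and separate points, which gives the Hausdorff property and proves~1.

For 2, let $\sigma$ be a section of $E'$ and take such an $O\subset V$ for $p\sigma$. Apply Lemma~\ref{lem:tube} to the submersion $p^{-1}(O)\to V$. This gives a chart at $\sigma$ in which the induced map is a restriction of a projection $\Gamma(K,V)\times\Gamma(K,V')\to\Gamma(K,V)$.

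For 3, use the same $O\subset V$ over $K$ and over each $J_k$. In these charts the map is the linear restriction map $\Gamma(K,V)\to\prod_k\Gamma(J_k,V)$. It has a continuous linear right inverse: extend across each endpoint in a local trivialisation, and then cut off.
\end{proof}

\begin{corollary}\label{cor:param}
Let $T$ be a Fr\'echet manifold and $P\to T\times M$ a submersion. The space $\Gamma_T(K,P)$ of pairs $(\tau,\sigma)$, with $\tau\in T$ and $\sigma$ a section of $P$ over $\{\tau\}\times K$, is a Fr\'echet manifold, and $\Gamma_T(K,P)\to T$ is a submersion.
\end{corollary}

\begin{proof}
Pull back the submersion $\Gamma(K,P)\to T^K$ along the inclusion $T\to T^K$ of constant maps.
\end{proof}

\section{Presentation by a Fr\'echet--Lie groupoid}

Fix a compact manifold $M$ and a Fr\'echet--Lie groupoid $X$. Put $\cZ=M\times\cX$, presented by the groupoid $M\times X$. We identify maps $M\to\cX$ with sections of $\cZ\to M$. If $U\to\cZ$ is submersive then $U\to M$ is a submersion, so $\Gamma(M,U)$ is a Fr\'echet manifold mapping to $\cHom(M,\cX)$. The task is to find a $U$ to which a given section of $\cZ$ lifts \emph{globally}.

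\begin{lemma}\label{lem:complement}
Let $V$ be a vector bundle on a manifold. Over some neighbourhood of any compact set there is a vector bundle $V'$ such that $V\oplus V'$ is trivial.
\end{lemma}

\begin{proof}
Cover the compact set by finitely many open sets $A_i$ with fibre coordinates $\theta_i\colon V|_{A_i}\to F_i$. On their union choose smooth functions $\rho_i$ supported in $A_i$ with $\sum\rho_i^2=1$. Put $F=\prod F_i$. The bundle map $r\colon\underline F\to V$, $r(x)=\sum\rho_i\theta_i^{-1}(x_i)$, has the right inverse $v\mapsto(\rho_i\theta_i(v))_i$. Where $\rho_i\neq0$ the equation $r(x)=0$ can be solved for $x_i$. So $V'=\ker r$ is locally trivial, and $V\oplus V'\cong\underline F$.
\end{proof}

Let $f$ be a section of $\cZ$. A \emph{thickening} of $f$ over an open set $A\subset M$ consists of an open neighbourhood $U$ of the zero section in a trivial vector bundle $A\times F$, a submersive map $u\colon U\to\cZ$ over $M$, and an isomorphism $u\circ0\cong f|_A$. This is a smooth analogue of a dominating spray in the sense of Gromov \cite{Gromov}.

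\begin{proposition}\label{prop:thick}
Every section $f$ of $\cZ$ has a thickening over $M$.
\end{proposition}

\begin{proof}
Near any point, $f$ lifts to a map $\tilde f$ into a chart of $X_0$, and $u(m,v)=(m,\tilde f(m)+v)$ is a thickening. So $M$ is a finite union of compact sets near each of which there is a thickening. It suffices to show that if compact sets $K_1,K_2$ have neighbourhoods $A_i$ with thickenings $u_i\colon U_i\to\cZ$, where $U_i\subset A_i\times F_i$, then there is a thickening near $K_1\cup K_2$.

By Lemma~\ref{lem:fibre}, $R=U_1\times_\cZ U_2$ is a Fr\'echet manifold and both projections $p_i\colon R\to U_i$ are submersions. The isomorphisms $u_1\circ0\cong f\cong u_2\circ0$ give a section $\sigma$ of $R$ over $A_1\cap A_2$ with $p_i\sigma=0$. Apply Lemma~\ref{lem:tube} to each $p_i$. We obtain an open neighbourhood $A\subset A_1\cap A_2$ of $K_1\cap K_2$, an open neighbourhood $O\subset R|_A$ of $\sigma(A)$, and open embeddings
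\[
\phi_i\colon O\to\underline{F_i}\oplus V_i
\]
which lift $p_i$ and take $\sigma$ to $0$. The fibre derivative of $\phi_2\phi_1^{-1}$ gives $\underline{F_1}\oplus V_1\cong\underline{F_2}\oplus V_2$. After shrinking $A$, this bundle has a complement $V'$ as in Lemma~\ref{lem:complement}. Put $C=V'\oplus\underline{F_1}\oplus\underline{F_2}$. Then both $V_1\oplus C$ and $V_2\oplus C$ are trivial, say with fibres $G_1$ and $G_2$. So the maps $\phi_i\times\id_C$ give open embeddings
\[
U_1\times G_1\longleftarrow O\times_A C\longrightarrow U_2\times G_2
\]
which lift $p_1,p_2$ and take $(\sigma,0)$ to the zero sections.

We may assume $A_1\cap A_2=A$. Indeed, the disjoint compact sets $K_i\setminus A$ have disjoint open neighbourhoods $N_i\subset A_i$, and we can replace $A_i$ by $N_i\cup A$. Now glue $U_1\times G_1$ and $U_2\times G_2$ along $O\times_AC$. The result is a possibly non-Hausdorff Fr\'echet manifold $E$ with a submersion to $A_1\cup A_2$, and the zero sections glue to a section $\tau$. The maps $u_i\circ\pr_{U_i}$ glue, by the tautological isomorphism $u_1p_1\cong u_2p_2$, to a submersive map $u\colon E\to\cZ$. By the choice of $\sigma$, the two given isomorphisms glue to $u\tau\cong f$.

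Finally apply Lemma~\ref{lem:tube} with $W=0$ to $E$ and $\tau$. Over a neighbourhood of $K_1\cup K_2$, it identifies a neighbourhood of $\tau$ with a neighbourhood of the zero section in a vector bundle. The fibre product of this neighbourhood with a complementary bundle is the required thickening.
\end{proof}

The isomorphism classes of maps $M\to\cX$ form a set, since they are represented by cocycles. Choose a thickening for each class and let $U\to\cZ$ be the disjoint union. Put
\[
H_0=\Gamma(M,U),\qquad H_1=\Gamma(M,U\times_\cZ U).
\]
The pointwise operations make $H_1\rightrightarrows H_0$ a diffeological groupoid $H$. Composition with $U\to\cX$ gives a map $q\colon H_0\to\cHom(M,\cX)$. We can now prove the first main result.

\begin{theorem}\label{thm:main}
For every compact manifold $M$ and every Fr\'echet--Lie groupoid $X$, the groupoid $H$ is a Fr\'echet--Lie groupoid presenting $\cHom(M,\cX)$. The map $q$ is a surjective submersion representable by Fr\'echet manifolds.
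\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fibre}, the projections $U\times_\cZ U\to U$ are submersions of Fr\'echet manifolds. So $H$ is a Fr\'echet--Lie groupoid by Proposition~\ref{prop:sections}.

Write $\cH=\cHom(M,\cX)$ and let $N$ be a manifold. A map $N\to H_0\times_\cH H_0$ consists of two maps $N\times M\to U$ over $M$ and an isomorphism between their composites to $\cZ$. This is the same as a map $N\times M\to U\times_\cZ U$ over $M$. Hence $H_0\times_\cH H_0=H_1$.

A map $N\to\cH$ corresponds to a map $N\times M\to\cZ$ over $M$. By Lemma~\ref{lem:fibre}, the projection from $P=(N\times M)\times_\cZ U$ to $N\times M$ is a submersion. The same unwinding as before gives
\[
N\times_\cH H_0=\Gamma_N(M,P).
\]
By Corollary~\ref{cor:param} this is a Fr\'echet manifold whose projection to $N$ is a submersion. The projection is surjective, since every section of $\cZ$ lifts to $U$. It therefore has local sections, and $q$ is an epimorphism.
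\end{proof}

For $M=S^1$ we can also use the groupoid $\LL X=\Map(S^1,X)$ of Roberts and Vozzo, which we recall. Consider finite covers $\cV=\{I_i\}$ of $S^1$ by compact intervals whose interiors cover and of which no three meet. Let $X^{\vC(\cV)}$ be the diffeological space of functors from the \v Cech groupoid of $\cV$ to $X$. Then $\LL X_0=\coprod_\cV X^{\vC(\cV)}$, and the arrows are the transformations of anafunctors. For any diffeological groupoid $X$, it is shown in \cite[Section~4]{RV} that $\LL X_0\to\cH=\cHom(S^1,\cX)$ is an epimorphism with $\LL X_0\times_\cH\LL X_0=\LL X_1$.

\begin{theorem}\label{thm:loop}
For every Fr\'echet--Lie groupoid $X$, the groupoid $\LL X$ is a Fr\'echet--Lie groupoid presenting $\cHom(S^1,\cX)$.
\end{theorem}

\begin{proof}
Let $J$ run through the components of the overlaps $I_i\cap I_j$, $i<j$. Each endpoint of an $I_i$ is interior to another interval, and no three intervals meet. So the $J$ are nondegenerate and pairwise disjoint. The space $X^{\vC(\cV)}$ is the fibre product of
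\[
\prod_iX_0^{I_i}\longrightarrow\prod_J\bigl(X_0^J\times X_0^J\bigr)\longleftarrow\prod_JX_1^J .
\]
The left map is a submersion by Proposition~\ref{prop:sections}(3). So $T=X^{\vC(\cV)}$ is a Fr\'echet manifold.

The tautological map $T\times S^1\to\cX$ lifts to $X_0$ over each $T\times I_i^\circ$. By Lemma~\ref{lem:fibre}, the projection from $P=(T\times S^1)\times_\cX X_0$ to $T\times S^1$ is a submersion. Let $\cV'=\{I'_1,\dots,I'_n\}$ be a second cover. A functor $\vC(\cV')\to X$, together with an isomorphism to the loop $\tau\in T$, amounts to sections of $P$ over the sets $\{\tau\}\times I'_j$. (The sections are smooth up to each endpoint, because there they are obtained from the section over another interval by the transition path.) The same holds in families, so
\[
T\times_\cH X^{\vC(\cV')}=\Gamma_T(I'_1,P)\times_T\dots\times_T\Gamma_T(I'_n,P).
\]
By Corollary~\ref{cor:param}, $\LL X_1$ is a Fr\'echet manifold and the source map is a submersion. By inversion, so is the target map.
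\end{proof}

\section{The loop stack of a Fr\'echet gerbe}

We use the definitions of \cite[Section~6]{RV}, allowing the base $B$ to be a Fr\'echet manifold. A Fr\'echet--Lie groupoid $X$ with a functor to $B$ is a \emph{gerbe} if $X_0\to B$ and $(s,t)\colon X_1\to X_0\times_BX_0$ are surjective submersions. Its stabilisers form a bundle of groups $\Lambda X\to X_0$. Let $\cA\to B$ be a bundle of abelian groups whose projection is a submersion; it need not be locally trivial. An \emph{abelian $\cA$-gerbe} is a gerbe with an isomorphism $\Lambda X\cong X_0\times_B\cA$ of bundles of groups under which conjugation by arrows acts trivially on $\cA$. We write $LB=B^{S^1}$.

The following observation makes the curvewise triviality assumed in \cite[Theorem~7.3]{RV} unnecessary.

\begin{lemma}\label{lem:connected}
A surjective submersion $E\to S^1$ with connected fibres has a section.
\end{lemma}

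\begin{proof}
Cut $S^1$ into arcs, each having a neighbourhood with a section. At each cut point $m$ we must pass from one local section $\sigma$ to another $\sigma'$ within a small interval. The connected fibre $E_m$ is covered by charts of $E$ of the form $J\times C$, with $J$ an open interval and $C$ convex. So there is a chain $\sigma(m)=e_0,e_1,\dots,e_r=\sigma'(m)$ in $E_m$, with $r\geq1$, whose consecutive terms lie in a common chart. Choose local sections $\sigma_j$ through $e_j$, with $\sigma_0=\sigma$ and $\sigma_r=\sigma'$. On a small interval around $m$, both $\sigma_{j-1}$ and $\sigma_j$ stay in the $j$th chart. Divide this interval into $r$ parts, and on the $j$th part pass from $\sigma_{j-1}$ to $\sigma_j$ by a convex combination with a cut-off function.
\end{proof}

\begin{theorem}\label{thm:gerbe}
Let $X$ be a gerbe on a Fr\'echet manifold $B$. Then $\LL X$ is a gerbe on $LB$ if and only if all stabilisers of $X$ are connected. If in addition $X$ is an abelian $\cA$-gerbe, then $\LL X$ is an abelian $L\cA$-gerbe.
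\end{theorem}

\begin{proof}
The map $X^{\vC(\cV)}\to LB$ is a pullback of $\prod_JX_1^J\to\prod_J(X_0\times_BX_0)^J$ followed by a pullback of $\prod_iX_0^{I_i}\to\prod_iB^{I_i}$. By Proposition~\ref{prop:sections}(2), $\LL X_0\to LB$ is a submersion. To see that it is surjective, cut the circle into arcs near each of which a given loop lifts to $X_0$. Near each cut point the pair of lifts has a lift to $X_1$. Enlarging the arcs slightly gives an object of $\LL X$.

Put $T=\LL X_0\times_{LB}\LL X_0$. Let $Q\to T\times S^1$ be the sheaf of isomorphisms between the two tautological maps $T\times S^1\to\cX$. Locally it is a pullback of $X_1\to X_0\times_BX_0$. So it is a surjective submersion of Fr\'echet manifolds, whose fibres are diffeomorphic to stabilisers. We have $\LL X_1=\Gamma_T(S^1,Q)$, so $\LL X_1\to T$ is a submersion by Corollary~\ref{cor:param}. If the stabilisers are connected, it is surjective by Lemma~\ref{lem:connected}.

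Conversely, let $g$ lie in the stabiliser of $x\in X_0$. On a cover by three cyclically overlapping intervals, take the trivial cocycle at $x$ and the cocycle obtained from it by replacing one transition path by the constant $g$. They lie over the same loop in $B$. An isomorphism between them gives a path from $1_x$ to $g$ in the stabiliser. So if $\LL X$ is a gerbe, the stabilisers are connected.

Finally let $X$ be an abelian $\cA$-gerbe, and let $f\colon N\times S^1\to\cX$ lie over $\gamma\colon N\times S^1\to B$. A local lift of $f$ to $X_0$ identifies the automorphism sheaf of $f$ with $\gamma^*\cA$. As conjugation acts trivially on $\cA$, this identification is independent of the lift and is preserved by isomorphisms $f\cong f'$. Hence $\Lambda\LL X\cong\LL X_0\times_{LB}L\cA$, with conjugation acting trivially on $L\cA$. The projection $L\cA\to LB$ is a submersion by Proposition~\ref{prop:sections}(2).
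\end{proof}

Taking $\cA=B\times A$ gives the case of bundle gerbes.

\begin{corollary}
If $A$ is a connected abelian Fr\'echet--Lie group and $X$ is an $A$-bundle gerbe on a Fr\'echet manifold $B$, then $\LL X$ is an $LA$-bundle gerbe on $LB$. In particular, for $G$ compact, simple and simply connected, the loop groupoid of the String 2-group of \cite{BCSS} is a Fr\'echet--Lie groupoid and an $LU(1)$-bundle gerbe on $LG$.
\end{corollary}

\section{Exponentiable differentiable stacks}

Call a stack $\cY$ \emph{exponentiable} if $\cHom(\cY,\cX)$ is Fr\'echet differentiable whenever $\cX$ is. Theorem~\ref{thm:main} says that compact manifolds are exponentiable. We now show that no other differentiable stack is.

The first two obstructions rest on a simple fact: in a Fr\'echet differentiable stack, two curves through a point extend to a two-parameter family. We need it in the following form.

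\begin{lemma}\label{lem:cross}
Let $Y$ be a Lie groupoid with exponentiable stack $\cY$. Let $Y$ act smoothly on a Fr\'echet manifold $E\to Y_0$, let $\cX$ be the stack of the action groupoid, and let $a,b\colon E\to\RR$ be smooth invariant functions. Suppose $e_1,e_2\colon\RR\times Y_0\to E$ are smooth equivariant maps over $Y_0$ which agree on $\{0\}\times Y_0$ and satisfy
\[
(a,b)(e_1(\xi,y))=(\xi,0),\qquad (a,b)(e_2(\eta,y))=(0,\eta).
\]
Then there are an open square $D$ about $0$ in the $(\xi,\eta)$-plane and a map $c\colon D\times\cY\to\cX$ whose restrictions to the two axes are isomorphic to $e_1$ and $e_2$. Moreover $(ab)\circ c=\xi\eta\,w$ for a smooth function $w$ on $D\times Y_0$ with $w=1$ on $\{0\}\times Y_0$.
\end{lemma}

\begin{proof}
The action groupoid is Fr\'echet--Lie, since its source map is a pullback of that of $Y$. So $\cHom(\cY,\cX)$ has a presentation $H$. The $e_i$ are curves in this stack with the same value at $0$. Near $0$ they lift to curves $\gamma_i$ through a common point of $H_0$. In a chart centred at that point, $\gamma_1(\xi)+\gamma_2(\eta)$ defines $c$.

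The function $a\circ c$ vanishes for $\xi=0$ and equals $\xi$ for $\eta=0$. By Hadamard's lemma, $a\circ c=\xi a'$ with $a'$ smooth and $a'=1$ on $\{0\}\times Y_0$. Likewise $b\circ c=\eta b'$, and we take $w=a'b'$.
\end{proof}

\subsection{Properness}

Recall that a Lie groupoid $Y$ is \emph{proper} if $(s,t)\colon Y_1\to Y_0\times Y_0$ is a proper map. Properness is detected by cut-off functions (compare \cite{Tu}). The next lemma encodes these as invariant sections of a vector bundle. The natural candidate for the bundle consists of rapidly decreasing functions on the fibres of $t$, but some work is needed because $t$ need not be locally trivial.

\begin{lemma}\label{lem:rep}
For every Lie groupoid $Y$ there are a Fr\'echet space $\hat F$, a smooth fibrewise linear action of $Y$ on $Y_0\times\hat F$, and a smooth invariant function $\hat\lambda\colon Y_0\times\hat F\to\RR$, linear and nonzero on each fibre, with the following property. If there is a smooth invariant section $e$ with $\hat\lambda(e)=1$, then $\cY$ is presented by a proper Lie groupoid.
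\end{lemma}

\begin{proof}
\emph{Step 1: operators on test functions.} Put $Y^y=t^{-1}(y)$. Left translation of a positive density on $\ker Tt|_{Y_0}$ gives a smooth invariant family of densities on the $Y^y$. For $f\in C_c^\infty(Y_1)$ put $\lambda_y(f)=\int_{Y^y}f$.

Choose open sets $O_i\subset Y_1$ with diffeomorphisms $(t,\kappa_i)\colon O_i\to B_i\times\RR^{d_i}$, where $B_i\subset Y_0$ is open, and functions $\chi_i\in C_c^\infty(O_i)$ with locally finite supports and $\sum\chi_i^2=1$ on $Y_1$. For $\varphi\in C_c^\infty(Y^z)$ define $\iota_z\varphi\in C_c^\infty(Y_1)$ by
\[
(\iota_z\varphi)(h)=\sum_{i\,:\,h\in O_i,\ z\in B_i}\chi_i(h)\cdot(\chi_i\varphi)\bigl((t,\kappa_i)^{-1}(z,\kappa_i(h))\bigr).
\]
This function extends $\varphi$. For $g\colon y\to z$ let $\rho(g)f=\iota_z\bigl(k\mapsto f(g^{-1}k)\bigr)$, which depends only on $f|_{Y^y}$. Then
\begin{equation}\label{eq:rho}
(\rho(g)f)(gh)=f(h)\ \ (h\in Y^y),\qquad \rho(g')\rho(g)=\rho(g'g),\qquad \lambda_z\rho(g)=\lambda_y .
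\end{equation}
Suppose $g$ ranges over a compact set $C$ and $f$ is supported in a compact set $L$. Then only the finitely many $i$ for which $\supp\chi_i$ meets $CL$ contribute. So $\rho(g)f$ is supported in a fixed compact set, $(\rho(g)f)(h)$ is smooth in $(g,h)$, and its derivatives of order at most $r$ are bounded by a multiple of the $C^r$ norm of $f$.

\emph{Step 2: completion.} Let $C$ run through countably many compact sets whose interiors cover $Y_1$. Let $\partial$ run through the finite products, including the empty one, of countably many vector fields spanning $TY_1$. Call a seminorm on $C_c^\infty(Y_1)$ admissible if it is continuous on the functions supported in $L$, for each compact $L$. By Step~1, if $p$ is admissible then so is
\[
p_{C,\partial}(f)=\sup_{g\in C}p\bigl(\partial_g\rho(g)f\bigr).
\]
Start with the admissible seminorms
\[
\sup|f|,\qquad \sup_{g\in C}\int_{Y^{t(g)}}|f|,\qquad \sup_{g\in C}\bigl|\partial_g\lambda_{t(g)}(f)\bigr|,
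\]
and close this family under the operations $p\mapsto p_{C,\partial}$. The resulting family is countable, so the completion $F$ of $C_c^\infty(Y_1)$ with respect to it is a Fr\'echet space.

By construction, $\rho$ and $\lambda$ extend to continuous linear maps $F\to C^\infty(Y_1,F)$ and $F\to C^\infty(Y_0)$. Hence they give smooth maps $Y_1\times F\to F$ and $Y_0\times F\to\RR$. The inclusion of the test functions extends to a continuous map $f\mapsto\bar f$ from $F$ to the Banach space $C_0(Y_1)$ of continuous functions vanishing at infinity. By continuity \eqref{eq:rho} still holds, with bars on both sides of the first identity. The second family of seminorms gives $\lambda_y(f)=\int_{Y^y}\bar f$.

\emph{Step 3: units.} The operator $P_y=\rho(1_y)$ is only a projection, and we correct this by the Eilenberg swindle. Put $Q_y=1-P_y$ and $\hat F=F^{\NN}$. The map
\[
\Theta_y\colon\hat F\to P_yF\times\hat F,\qquad (x_n)_{n\geq0}\mapsto\bigl(P_yx_0,\ (Q_yx_n+P_yx_{n+1})_{n\geq0}\bigr)
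\]
has the inverse
\[
(f,w)\mapsto(f+Q_yw_0,\ P_yw_0+Q_yw_1,\ P_yw_1+Q_yw_2,\ \dots).
\]
Let $g\colon y\to z$ act by $\Theta_z^{-1}\circ(\rho(g)\times\id)\circ\Theta_y$. This is an action of $Y$, and the formulas show that each coordinate is smooth. The function $\hat\lambda_y(x)=\lambda_y(P_yx_0)=\lambda_y(x_0)$ is invariant and is nonzero on each fibre.

\emph{Step 4: properness.} Let $e$ be an invariant section with $\hat\lambda(e)=1$, and put $f_y=P_y\,e(y)_0$. Then $\rho(g)f_{s(g)}=f_{t(g)}$ and $\lambda_y(f_y)=1$. The function $\beta(y)=\bar f_y(1_y)$ is continuous, and \eqref{eq:rho} gives
\[
\bar f_{t(g)}(g)=\beta(s(g))\qquad(g\in Y_1).
\]
As $\int_{Y^y}\bar f_y=1$ for all $y$, the open set $\Omega=\{\beta\neq0\}$ meets every orbit. So $Y|_\Omega$ presents $\cY$.

Let $L\subset\Omega$ be compact, with $|\beta|\geq\varepsilon>0$ on $L$. The set $\{\bar f_y\mid y\in L\}$ is compact in $C_0(Y_1)$. So its members are all smaller than $\varepsilon$ in absolute value outside a single compact subset of $Y_1$. By the last display, that compact set contains the closed set $s^{-1}(L)\cap t^{-1}(L)$. Thus $Y|_\Omega$ is proper.
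\end{proof}

\begin{proposition}\label{prop:proper}
An exponentiable differentiable stack is presented by a proper Lie groupoid.
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lem:rep}, let
\[
E=\{(y,x,a,b)\in Y_0\times\hat F\times\RR^2\mid\hat\lambda_y(x)=ab\}.
\]
This is a Fr\'echet manifold. Indeed, if $\hat\lambda_{y_0}(v)=1$ then $\hat F=\RR v\oplus\ker\hat\lambda_{y_0}$, and for $y$ near $y_0$ the equation can be solved for the $v$-coordinate of $x$. The groupoid $Y$ acts on $E$, fixing $a$ and $b$. Apply Lemma~\ref{lem:cross} with $e_1(\xi,y)=(y,0,\xi,0)$ and $e_2(\eta,y)=(y,0,0,\eta)$. Let $\phi\colon D\times\cY\to\cY$ be the composite of the resulting map $c$ with the projection $\cX\to\cY$.

The action on $Y_0\times\hat F$ defines a vector bundle $\cE$ on $\cY$ with a linear functional $\hat\lambda$. Then $\phi^*\cE$ is a $Y$-equivariant vector bundle on $D\times Y_0$. The map $c$ gives an invariant section $e$ of it which vanishes over both axes and satisfies $\hat\lambda(e)=\xi\eta\,w$. By Hadamard's lemma in local trivialisations, $e=\xi\eta\,e'$ for a unique smooth section $e'$. Off the axes $e'$ is invariant and satisfies $\hat\lambda(e')=w$, so by continuity the same is true everywhere. Over $0\in D$ the map $\phi$ is isomorphic to the identity and $w=1$. So $e'$ restricts to an invariant section of $Y_0\times\hat F$ on which $\hat\lambda=1$, and Lemma~\ref{lem:rep} applies.
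\end{proof}

\subsection{Stabilisers}

We use the slice theorem for proper Lie groupoids, due to Weinstein and Zung; see \cite{CS}. It says that a point with stabiliser $G$, a compact Lie group, has an open neighbourhood in $\cY$ equivalent to $[S/G]$. Here $S$ is an open ball in an orthogonal representation of $G$, and the point corresponds to the centre $0$. Recall also that the orbit space of a proper Lie groupoid is Hausdorff.

The next construction lets an action without fixed points enter an infinite product from infinity. The moving projection in it is modelled on the retracts of varying dimension of Hofer, Wysocki and Zehnder \cite{HWZ}.

\begin{proposition}\label{prop:manifold}
An exponentiable differentiable stack is a manifold.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:proper} and the slice theorem, it is enough to show that all stabilisers are trivial. Suppose there is a slice $[S/G]$ with $G\neq1$. Let $S'$ be a concentric ball with compact closure in $S$. The image of this closure in the orbit space is closed. Present $\cY$ using the disjoint union of $S$ and an atlas for the complement of that image. For the resulting Lie groupoid $Y$, the open set $S'\subset Y_0$ is invariant and $Y|_{S'}=G\ltimes S'$.

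Choose a nonzero finite-dimensional orthogonal representation $R$ of $G$ with no nonzero fixed vector. Then $G$ acts smoothly on the unit sphere $\Sigma$ of the Hilbert space $R\otimes\ell^2$. By Bessaga's theorem \cite{Bessaga}, $\Sigma$ is diffeomorphic to $\ell^2$. We obtain a smooth nonlinear action $(k,h)\mapsto k*h$ of $G$ on $\ell^2$.

Put $\Omega=S'\times\{(a,b)\in\RR^2\mid ab\neq0\}$. Choose $G$-invariant functions $v_n\in C_c^\infty(\Omega)$, $n\in\NN$, whose supports are locally finite in $\Omega$ and which satisfy $\sum v_n^2=1$ on $\Omega$. Let
\[
E=Y_0\times\RR^2\times(\ell^2)^{\NN}.
\]
For a point $(y,a,b,x)$ over $\Omega$ put $h=\sum_nv_n(y,a,b)\,x_n\in\ell^2$. We let an arrow of $Y$ act on $y$ in the usual way and fix $a$ and $b$. Away from $\Omega$ it also fixes $x$. Over $\Omega$ the arrow is given by some $k\in G$, and it acts on $x$ by
\[
x_n\longmapsto x_n+v_n(y,a,b)\,(k*h-h).
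\]
This replaces $h$ by $k*h$ and leaves each $x_n-v_nh$ unchanged, so it defines an action. Its $n$th coordinate is smooth over $\Omega$ and equals $x_n$ away from the compact set $\supp v_n\subset\Omega$. Hence the action is smooth.

The maps $e_1(\xi,y)=(y,\xi,0,0)$ and $e_2(\eta,y)=(y,0,\eta,0)$ avoid $\Omega$, so they are equivariant. Take $c$ from Lemma~\ref{lem:cross} and restrict it to $D\times[\{0\}/G]$. After shrinking $D$, the underlying map $D\to\cX$ lifts to a map $z\colon D\to E$ lying over $S'$. The restriction of $c$ is then given by a smooth family of homomorphisms $\theta_d\colon G\to G$, $d\in D$, such that $\theta_d(G)$ fixes $z(d)$. Since $c$ is isomorphic to $e_1$ at the origin, $\theta_0$ is an automorphism. The dimension
\[
\dim R^{\theta_d(G)}=\int_G\tr_R\theta_d(k)\,dk
\]
is continuous in $d$, so it vanishes for all small $d$.

But for small $d=(\xi,\eta)$ with $\xi\eta\neq0$, we have $ab=\xi\eta\,w\neq0$ at $z(d)$. So $z(d)$ lies over $\Omega$, and its vector $h$ is fixed by $\theta_d(G)$. This gives a fixed point of $\theta_d(G)$ in $\Sigma$, hence a nonzero fixed vector in $R$, a contradiction.
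\end{proof}

For example, the proof gives a Fr\'echet space $E$ with a smooth involution such that $\cHom(B\ZZ_2,[E/\ZZ_2])$ is not Fr\'echet differentiable. So the theorems on maps of orbifolds in \cite{Chen,Sugimoto} do not extend to proper \'etale Fr\'echet--Lie groupoids as targets.

\subsection{Compactness}

A non-compact source does not always spoil smoothness. For a Lie group $G$, the space $C^\infty(\RR,G)$ is a Fr\'echet manifold \cite{NW}. The stack $\cHom(\NN,S^1)$ is not a manifold, but it is presented by the action of the discrete group $\ZZ^\NN$ on $\RR^\NN$. Our obstruction is analytic: smooth maps of the unit ball of $\ell^1$ satisfy a Schwarz lemma. The proof adapts the classical argument that a space with a rough norm has no differentiable bump function \cite{LW}. The statement is related to the existence problem for the `blid' maps of Belitskii and Rayskin \cite{BR}.

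\begin{lemma}\label{lem:schwarz}
Let $B$ be the open unit ball of $\ell^1$. If $\pi\colon B\to B$ is smooth and $d\pi(0)=\mu\cdot\id$, then $|\mu|\leq1$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $\pi$ by $-\pi$ if necessary, we can choose $\nu$ with $1<\nu<\mu$. Let $\delta_n$ be the unit vectors, let $\omega$ be a free ultrafilter on $\NN$, and put
\[
g(x)=\lim_{n\to\omega}\bigl(d\pi(x)\delta_n\bigr)_n .
\]
This is a bounded linear functional of the operator $d\pi(x)$, so $g$ is Fr\'echet differentiable, and $g(0)=\mu$. Choose a smooth $\chi\colon\RR\to[0,1]$ with $\chi(\mu)=1$ and $\chi=0$ on $(-\infty,\nu]$. The continuous function
\[
\Phi(x)=\|\pi(x)\|+\chi(g(x))
\]
satisfies $\Phi(0)\geq1$ and $\Phi<2$.

Apply Ekeland's variational principle \cite{Ekeland} on the closed ball of radius $1/\nu$. It gives a point $x$ of that ball such that
\[
\Phi(x)\geq\Phi(0)+\nu\|x\|,\qquad \Phi(x')\leq\Phi(x)+\nu\|x'-x\|\quad\text{whenever }\|x'\|\leq1/\nu .
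\]
The first inequality shows that $\|x\|<1/\nu$. It also shows that $\chi(g(x))>0$, so $g(x)>\nu$.

Put $y=\pi(x)$ and $w^n=d\pi(x)\delta_n$. Add the second inequality for the two points $x'=x\pm t\delta_n$. The first order terms of $\chi\circ g$ cancel, and we get
\[
\|y+tw^n\|+\|y-tw^n\|-2\|y\|\leq2\nu t+o(t)\qquad(t\downarrow0),
\]
uniformly in $n$. Every coordinate contributes a nonnegative amount to the left side, and the $n$th contributes at least $2t\,w^n_n-2|y_n|$. Since $y_n\to0$, the limit along $\omega$ gives $2t\,g(x)\leq2\nu t+o(t)$. So $g(x)\leq\nu$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $\cI$ be an uncountable set and $W$ the open unit ball of $\ell^1(\cI)$. If $\cY$ is any stack for which $\cHom(\cY,W)$ is Fr\'echet differentiable, then every smooth function $f\colon\cY\to\RR$ is bounded.
\end{proposition}

\begin{proof}
Take a presentation $H$ of $\cHom(\cY,W)$. Identify a neighbourhood of a point of $H_0$ over the zero map with an open neighbourhood $O$ of $0$ in a Fr\'echet space $F$. Evaluation at a point $y$ of $\cY$ gives a smooth map $q_y\colon O\to W$.

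For $i\in\cI$, the curve $t\mapsto\frac12\sin(2tf)\,\delta_i$ in $\cHom(\cY,W)$ lifts near $t=0$ to a curve through $0\in O$. Its velocity $v_i\in F$ satisfies
\[
dq_y(0)v_i=f(y)\,\delta_i\qquad\text{for all }y.
\]
Let $p_1,p_2,\dots$ be seminorms defining the topology of $F$. Choose uncountable sets $\cI\supset\cI_1\supset\cI_2\supset\cdots$ such that $p_k(v_i)$ is bounded for $i\in\cI_k$, and choose distinct $i_n\in\cI_n$. Then the sequence $(v_{i_n})$ is bounded in $F$. So $j(x)=\sum x_nv_{i_n}$ defines a continuous linear map $j\colon\ell^1\to F$. Fix $\varepsilon>0$ with $j(\varepsilon B)\subset O$.

Let $r\colon\ell^1(\cI)\to\ell^1$ pick out the coordinates $i_n$. For every $y$, the smooth map $x\mapsto r(q_y(j(\varepsilon x)))$ sends $B$ to $B$ and has derivative $\varepsilon f(y)\cdot\id$ at $0$. By Lemma~\ref{lem:schwarz}, $|f(y)|\leq1/\varepsilon$.
\end{proof}

We arrive at the second main result.

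\begin{theorem}\label{thm:converse}
For a differentiable stack $\cY$ the following are equivalent:
\begin{enumerate}
\item $\cHom(\cY,\cX)$ is a Fr\'echet differentiable stack for every Fr\'echet differentiable stack $\cX$;
\item $\cY$ is equivalent to a compact manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that 2 implies 1. If 1 holds, then $\cY$ is a manifold by Proposition~\ref{prop:manifold}. All smooth functions on it are bounded by Proposition~\ref{prop:compact}, so it is compact.
\end{proof}

\begin{remark}
The source in Theorem~\ref{thm:converse} is finite-dimensional. The same equivalence holds when $\cY$ is a smoothly paracompact Fr\'echet manifold. If such a manifold is not compact, an infinite partition of unity gives an unbounded smooth function, and Proposition~\ref{prop:compact} applies. If it is compact, it is finite-dimensional. We do not know whether the equivalence holds for every Fr\'echet differentiable source, since Lemma~\ref{lem:rep} uses integration along the fibres of $t$.
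\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AGS} H.~Amiri, H.~Gl\"ockner and A.~Schmeding, \emph{Lie groupoids of mappings taking values in a Lie groupoid}, arXiv:1811.02888.

\bibitem{BCSS} J.~C.~Baez, A.~S.~Crans, D.~Stevenson and U.~Schreiber, \emph{From loop groups to 2-groups}, Homology Homotopy Appl. \textbf{9} (2007); arXiv:math/0504123.

\bibitem{BR} G.~Belitskii and V.~Rayskin, \emph{A new method of extension of local maps of Banach spaces. Applications and examples}, arXiv:1706.08513.

\bibitem{Bessaga} C.~Bessaga, \emph{Every infinite-dimensional Hilbert space is diffeomorphic with its unit sphere}, Bull. Acad. Polon. Sci. \textbf{14} (1966), 27--31.

\bibitem{Chen} W.~Chen, \emph{On a notion of maps between orbifolds I. Function spaces}, Commun. Contemp. Math. \textbf{8} (2006), 569--620.

\bibitem{CS} M.~Crainic and I.~Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013); arXiv:1103.5245.

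\bibitem{Ekeland} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{Gromov} M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{Hamilton} R.~S.~Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. \textbf{7} (1982), 65--222.

\bibitem{HWZ} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Sc-smoothness, retractions and new models for smooth spaces}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 665--788.

\bibitem{KM} A.~Kriegl and P.~W.~Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

\bibitem{KS} P.~Kristel and A.~Schmeding, \emph{The Stacey--Roberts lemma for Banach manifolds}, SIGMA \textbf{21} (2025), 037; arXiv:2411.00587.

\bibitem{LW} E.~B.~Leach and J.~H.~M.~Whitfield, \emph{Differentiable functions and rough norms on Banach spaces}, Proc. Amer. Math. Soc. \textbf{33} (1972), 120--126.

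\bibitem{NW} K.-H.~Neeb and F.~Wagemann, \emph{Lie group structures on groups of smooth and holomorphic maps on non-compact manifolds}, arXiv:math/0703460.

\bibitem{Noohi} B.~Noohi, \emph{Mapping stacks of topological stacks}, J. Reine Angew. Math. \textbf{646} (2010); arXiv:0809.2373.

\bibitem{Parasporo} L.~Parasporo, \emph{On the fixed loci of a differentiable stack}, arXiv:2611.36227.

\bibitem{RS} D.~M.~Roberts and A.~Schmeding, \emph{Extending Whitney's extension theorem: nonlinear function spaces}, Ann. Inst. Fourier \textbf{71} (2021); arXiv:1801.04126.

\bibitem{RV} D.~M.~Roberts and R.~F.~Vozzo, \emph{Smooth loop stacks of differentiable stacks and gerbes}, arXiv:1602.07973.

\bibitem{RV2} D.~M.~Roberts and R.~F.~Vozzo, \emph{The smooth Hom-stack of an orbifold}, arXiv:1610.05904.

\bibitem{Seeley} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

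\bibitem{Stacey} A.~Stacey, \emph{Yet more smooth mapping spaces and their smoothly local properties}, preprint, 2013.

\bibitem{Steffens} P.~Steffens, \emph{Representability of elliptic moduli problems in derived $C^\infty$-geometry}, preprint, 2024.

\bibitem{Sugimoto} Y.~Sugimoto, \emph{Orbifold mapping spaces via bibundles}, arXiv:2609.35435.

\bibitem{Tu} J.-L.~Tu, \emph{La conjecture de Novikov pour les feuilletages hyperboliques}, $K$-Theory \textbf{16} (1999), 129--184.

\end{thebibliography}

\end{document}
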